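# Super topological recursion at ramification points of every even order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouchard and Osuga proved that the $\mathcal N=1$ super loop equations at a simple ramification point have a unique solution, given both by a residue recursion and by a super Airy structure. We extend this to ramification of every even order $r$, replacing the super Virasoro algebra by the $\mathcal W$-superalgebra of $\mathfrak{osp}(1|r)$. Suppose the anti-invariant part of $\omega_{0,1}$ starts with $z^{s-1}dz$, where $\gcd(r,s)=1$. Our equations are then solvable in the Neveu–Schwarz sector exactly when $s\mid r+1$, and in the Ramond sector exactly when $s\mid r-1$. We also prove the truncation conjecture of Bouchard and Osuga, and express the solution for $s=r+1$ through the descendant potential of a singularity of type $D$.

## 1. Introduction

**Previous results.** Super Airy structures were introduced in [BCHORS]. Bouchard and Osuga [BO, Prop. 3.1, Thm. 4.4, Cor. 4.5] solved the super loop equations for $r=2$ and $s\in\{1,3\}$. Osuga [O2] treated unramified analogues. The most general version I know is due to Aghaei, Kramer, Orantin and Osuga [AKOO]. It allows global super curves, odd parameters and several ramification points, but the ramification is simple. Higher ramification is posed as an open problem in [BO, §6].

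Without fermions, higher ramification is covered by [BBCCN], where the admissibility condition is $r\equiv\pm1\pmod s$. Airy structures of types $B$ and $C$, with other twists, appear in [BBCC, BCJ].

For $(r,s)=(2,3)$ and zero polarization, the free energy is quadratic in the fermionic variables [BB, McA; BO, Prop. 5.1]. In [BO, §5.1, §5.3] this is conjectured for all curves with zero polarization, and the case $s=1$ is left open.

**New results.**

* Theorem A gives existence, uniqueness, a residue recursion and a super Airy structure for every even $r$, with a necessary and sufficient condition on $s$. Every admissible pair $(r,s)$ of [BBCCN] with $r$ even occurs. The main theorem of [BO] is the Neveu–Schwarz case $r=2$.
* Theorem B proves the truncation conjecture, for all these $(r,s)$ and with arbitrary fermionic polarization.
* Theorem C extends the Becker–Becker formula [BB] to $s=r+1$ in every rank.

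We do not treat odd $r$ or odd parameters. For $r>2$ the odd generator has spin $(r+1)/2$ rather than $3/2$.

**Sources of ideas.** The field $G$ below is the odd generator of the Fateev–Lukyanov algebra $WB_n=\mathcal W(\mathfrak{osp}(1|2n))$ at $c=n+\frac12$ [LF]. We use none of its structure theory. Obtaining constraints from a connection goes back to Kac and Schwarz [KS], and our connections are of the Coxeter type studied in [KaS]. The splitting into blocks in §4 is inspired by the partition argument of [BBCCN].

## 2. Definitions and results

### 2.1 Curves and correlators

We trivialize one-forms by $dz/z$ and half-forms by $(dz/z)^{1/2}$, which is $\Theta/z$ in [BO].

Fix finitely many formal discs. An *argument* $z$ is a point of one disc, labelled bosonic or fermionic. An *index* $A$ consists of a disc, a label and an integer *weight* $k_A$, with $k_A\ge1$ for bosons and $k_A\ge0$ for fermions. Indices of weight $0$ are *zero modes*. The function $z^A$ equals $z^{k_A}$ on arguments with the disc and label of $A$, and vanishes on the others.

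A *local super spectral curve* is given by
$$\omega_{0,1}(z)=\sum_{A\text{ bosonic}}\tau_Az^A,\qquad \omega_{0,2}(z,z')=P(z,z')+\sum_{A,B}\rho_{AB}\,z^Az'^B .$$
For two arguments on the same disc, $P=\frac{zz'}{(z-z')^2}$ if both are bosonic and $P=\frac{z+z'}{2(z-z')}$ if both are fermionic. Otherwise $P=0$. The *polarization* $\rho$ is symmetric on bosonic indices and antisymmetric on fermionic ones. It vanishes on mixed pairs and on pairs of zero modes. These are the data of [BO].

Each disc also carries an even number $r=2n$ and a sector $\varepsilon$, with $\varepsilon=0$ for Neveu–Schwarz and $\varepsilon=1$ for Ramond. Let $s$ be the least odd $k$ with $\tau_k\ne0$ on that disc. We assume that $s$ exists and that $\gcd(r,s)=1$. The *monomial curve* has one disc, $\omega_{0,1}=\tau z^s$ and $\rho=0$.

Define $\xi_A$ by expanding $\omega_{0,2}(z,z')=\sum_A\xi_A(z)z'^A$ for $|z'|\ll|z|$. Take variables $t_A$, odd when $A$ is fermionic. On one disc we write $t_k$ for the even variables and $\vartheta_k$ for the odd ones. Put $\deg t_A=\deg\hbar\partial_A=1$ and $\deg\hbar=2$.

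A *free energy* is an even series $F=\sum_g\hbar^gF_g$ with $F|_{t=0}=0$, whose homogeneous components are polynomials of degree at least $3$. It is equivalent to a graded-symmetric system of correlators respecting the polarization:
$$\omega_{g,m}(z_1,\dots,z_m)=\sum(\partial_{A_1}\cdots\partial_{A_m}F_g)(0)\,\xi_{A_1}(z_1)\cdots\xi_{A_m}(z_m),\qquad 2g+m\ge3 .$$
Put $Z=e^{F/\hbar}$ and
$$\Phi(z)=\omega_{0,1}(z)+\sum_At_Az^A+\hbar\sum_A\xi_A(z)\partial_A .$$
On a given disc, write $\Phi$ as $J(z)=\sum J_kz^{-k}$ on bosonic arguments and as $\Gamma(z)=\sum\Gamma_kz^{-k}$ on fermionic ones. Then $[J_k,J_l]=\hbar k\delta_{k+l,0}$ and $\{\Gamma_k,\Gamma_l\}=\hbar\delta_{k+l,0}$. Products of fields are defined by Wick's theorem, with contraction $\hbar\omega_{0,2}$.

For an operator $O$, let
$$\langle O\rangle_g(u_1,\dots,u_m)=[\hbar^g]\,\nabla(u_1)\cdots\nabla(u_m)(Z^{-1}OZ)\big|_{t=0},\qquad\nabla(u)=\sum_A\xi_A(u)\partial_A .$$
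For $O=\Phi(z_1)\cdots\Phi(z_p)$ this is the usual combination of correlators. One sums, with Koszul signs, over the partitions of $(u_1,\dots,u_m,z_1,\dots,z_p)$ in which every block contains some $z_i$. A block containing $q$ of the $z_i$ contributes $\sum_h\hbar^{h-1+q}\omega_h(\text{block})$. We have $OZ=0$ if and only if all $\langle O\rangle_g$ vanish, so loop equations can be written as conditions on $Z$.

### 2.2 The loop equations

Fix a disc. Put $N=r+1$, $\zeta=e^{2\pi\mathrm i/r}$, $x=z^r$ and $x^{1/2}=z^n$. For $0\le i<n$ define
$$y_i=\frac{J(\zeta^iz)-J(-\zeta^iz)}{\sqrt2\,n},\qquad j_i=\frac{y_i}{2x},\qquad \psi=\frac{x^{-1/2}}r\sum_{a=0}^{r-1}(-1)^{\varepsilon a}\Gamma(\zeta^az).$$
Their only singular contractions at $z=z'$ are $j_i(x)j_i(x')\sim\hbar/(x-x')^2$ and $\psi(x)\psi(x')\sim\hbar/(x-x')$. We write $[\![\cdots]\!]$ for a product with exactly these singular contractions subtracted. Set
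$$G(x)=\psi\,j_0\cdots j_{n-1},\qquad E(x,x')=(x-x')^NG(x)G(x').$$
The exponents of $x$ in $G$ lie in $\mathbb Z+\varepsilon/2$. By Wick's theorem, $E$ is symmetric and
$$E=\Big[\!\!\Big[\big(\hbar+(x-x')\psi(x)\psi(x')\big)\prod_i\big(\hbar+(x-x')^2j_i(x)j_i(x')\big)\Big]\!\!\Big].\tag{1}$$

Choose a point-splitting parameter $\delta\in\mathbb C$, and put $x_\pm=x(1\pm w)(1-w^2)^\delta$. Define
$$\hat E(x,w)=(1-w^2)^{\varepsilon/2}E(x_+,x_-),\qquad W_k(x)=\hbar^{k-n-1}[w^{2k}]\hat E\quad(1\le k\le n).$$
In particular
$$W_1=8x^2T-\varepsilon\hbar/2,\qquad T=\tfrac12[\![\textstyle\sum_ij_i^2+(\partial_x\psi)\psi]\!]=\sum_m L_mx^{-m-2}.$$

The **super loop equations** are, on every disc,
$$(J(z)+J(-z))Z=O(1),\qquad(\Gamma(z)-x^{1/2}\psi)Z=O(1),\tag{L1}$$
$$G(x)Z=O(x^{(s-N)/2}),\tag{L2}$$
$$W_k(x)Z=O(x^{(2k-1)s/r})\qquad(1\le k\le n).\tag{L3}$$

For $r=2$ and $\varepsilon=0$ these are the constraints of [BO, Prop. 4.3]. Indeed, (L1) says $J_{2i}Z=\Gamma_{2i-1}Z=0$ for $i\ge1$. Modulo these, the quadratic operators of [BO] are multiples of the modes of $G$ and $T$ constrained by (L2) and (L3).

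### 2.3 Results

Let $\bar y_i,\bar j_i$ be obtained from $y_i,j_i$ by replacing $J$ with $\omega_{0,1}$. On bosonic arguments define
$$R=\frac n{\sqrt2}\left(\frac{\sum_{k=1}^n(-1)^{k-1}\bar y_0^{\,2n-2k}W_k}{2\bar y_0\prod_{i\ge1}(\bar y_0^2-\bar y_i^2)}-y_0\right),\qquad K(z_0,z)=\int_0^z\omega_{0,2}(z_0,z')\frac{dz'}{z'} .$$
On fermionic arguments define
$$R=x^{1/2}\left(\frac G{\bar j_0\cdots\bar j_{n-1}}-\psi\right),\qquad K(z_0,z)=\omega_{0,2}(z_0,z)-\omega_{0,2}(z_0,0).$$
For $k_A>0$, let $H_A$ be the coefficient of $z^{-k_A}$ in $\Phi+R$ on the disc and label of $A$, divided by $k_A$ if $A$ is bosonic.

**Theorem A.**

1. *If the loop equations have a solution for some choice of the parameters $\delta$, then $s\mid r+1-2\varepsilon$ on every disc.*

*Conversely, assume this divisibility, and on each disc put*
$$d=\frac{r+1-2\varepsilon}s,\qquad\delta=\frac{d-1}2 .\tag{2}$$

2. *There is exactly one solution $F$ with any prescribed restriction to the zero-mode variables. For one disc this restriction vanishes by parity, so the solution is unique.*

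3. *For $2g+m\ge2$ and $u=(u_1,\dots,u_m)$,*
$$\omega_{g,m+1}(u,z_0)\equiv-\sum_{\text{discs}}\operatorname*{Res}_{z=0}K(z_0,z)\,\langle R(z)\rangle_g(u)\,\frac{dz}z\tag{3}$$
*modulo the $\xi_A(z_0)$ with $k_A=0$. Here $z$ has the label of $z_0$. The right side involves only $\omega_{g',m'}$ with $2g'+m'\le2g+m$.*

4. *The loop equations are equivalent to $H_AZ=0$. The $H_A$ form a super Airy structure with the zero modes as extra variables:*
$$H_A=\hbar\partial_A+(\deg\ge2),\qquad [H_A,H_B]=\hbar\sum_Cf_{AB}^CH_C .$$

For several discs this is a partial super Airy structure in the terminology of [AKOO].

**Theorem B.** *Consider one disc with $s\mid r+1-2\varepsilon$ and $\delta$ as in (2).*

1. *If $\varepsilon=0$ and $\rho_{kl}=0$ for all odd bosonic weights $k,l$, then $F$ is at most quadratic in $\vartheta$. For the monomial curve it does depend on $\vartheta$.*
2. *If $\varepsilon=1$, then $F$ is independent of $\vartheta$.*

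The hypothesis on $\rho$ cannot be dropped, by the example in [BO, §5.3].

For the last result, take the monomial curve with $s=r+1$, $\varepsilon=0$ and $n\ge2$. Introduce even variables $\hat t_a$ of weight $ra$, for $a=\frac12,\frac32,\dots$, and put
$$\hat\jmath(x)=\sum_a\big(\hat t_ax^{a-1}+\hbar a\,x^{-a-1}\partial_{\hat t_a}\big).$$
Then $j_0,\dots,j_{n-1},\hat\jmath$ are the dilaton-shifted, Coxeter-twisted currents of type $D_{n+1}$, where $D_3=A_3$.

Let $e^{F^D/\hbar}$ be the total descendant potential of the $D_{n+1}$ singularity, with its variables rescaled to this normalization and $F^D(0)=0$. It has only stable terms. Bakalov and Milanov [BM, Thm. 1.1] prove that it is annihilated by the nonnegative modes of every element of $\mathcal W(D_{n+1})$. For their element $\pi^{n+1}$ this says
$$\hat\jmath\,j_0\cdots j_{n-1}\,e^{F^D/\hbar}=O(1).\tag{4}$$

**Theorem C.** *With $\theta_0=2\vartheta_0$ and $\theta_i=\vartheta_{ri}$ for $i\ge1$,*
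$$F=\Big(F^D+\sum_{a,b}ab\,\theta_{a+\frac12}\theta_{b-\frac12}\,\partial_{\hat t_a}\partial_{\hat t_b}F^D\Big)\Big|_{\hat t=0}.$$

## 3. Normal form, recursion and uniqueness

**Lemma 1.** *The operator $W_k$ contains no negative powers of $\hbar$. In degrees at most $1$ it agrees with the elementary symmetric polynomial $\sigma_k(y_0^2,\dots,y_{n-1}^2)$. Moreover $H_A=\hbar\partial_A+(\deg\ge2)$, and (L1)–(L3) are equivalent to $H_AZ=0$ for all $A$ with $k_A>0$.*

*Proof.* The product $[\![\psi(x)\psi(x')]\!]$ is antisymmetric, hence divisible by $x-x'$. Also $x_+-x_-=2xw+O(w^3)$. So a term of (1) in which $m$ factors are not $\hbar$ is $\hbar^{n+1-m}O(w^{2m})$. Therefore $W_k$ equals $[\![\sigma_k(y_i^2)]\!]$ plus terms containing $\hbar$ or two fermions.

Use the identity
$$\sum_{k\ge1}(-1)^{k-1}v^{n-k}\sigma_k(y_i^2)=v^n-\prod_i(v-y_i^2)$$
at $v=\bar y_0^2$. It shows that the bosonic $R$ has no part of degree $1$, and that its part of degree $0$ is $O(z^s)$. The fermionic $R$ has degree at least $2$. This gives the form of $H_A$.

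The equations $H_AZ=0$ say that $(\Phi+R)Z=O(1)$. Separate the exponents of $z$ modulo $2$ for bosons and modulo $r$ for fermions. This gives (L1), (L2) and
$$\sum_k(-1)^{k-1}\bar y_0^{\,2n-2k}\,W_kZ=O(z^{s(2n-1)}).\tag{5}$$
Here we used that the denominator in $R$ has order exactly $s(2n-1)$, since $\gcd(r,s)=1$.

Each coefficient of $Z^{-1}W_kZ$ is a Laurent series in $x$. The $k$-th term of (5), if nonzero, therefore has order congruent to $-2ks$ modulo $r$. These classes are distinct, so leading terms cannot cancel. Hence (5) holds if and only if each term satisfies the bound, which is (L3). ∎

By Lemma 1, $\omega_{g,m+1}(u,z)+\langle R(z)\rangle_g(u)$ has no pole. The operator $\sum\operatorname{Res}K(z_0,z)(\cdot)\,dz/z$ kills regular series and sends $\xi_A(z)$ to $\xi_A(z_0)$ when $k_A>0$. This gives (3).

Since $R$ has no part of degree $1$, the degree $D$ part of $Z^{-1}RZ$ involves $F$ only in degrees at most $D$. This proves A(3).

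By graded symmetry, (3) determines every coefficient of $F$ that has an index of positive weight. This proves uniqueness in A(2).

## 4. Existence for the monomial curve

In this section $\hbar=1$, the curve is monomial, and $d$ in (2) is an integer, necessarily odd. Let $\mathcal H=\mathbb C[[t_k,\vartheta_k]]$. It is the product of its finite-dimensional weight spaces.

**Proposition 2.** *There is an even $Z=1+(\text{positive weight})$ in $\mathcal H$ satisfying (L1)–(L3). Moreover*
$$\hat E(x,w)Z=\sum_{\ell\ge0}x^\ell P_\ell(w),\qquad P_\ell\in\mathcal H[w],\quad\deg P_\ell\le\ell d+\varepsilon.\tag{6}$$

We write $G$ as a gauge-invariant expression in $N$ free fermions and a connection. We then choose a gauge in which it factorizes.

### Step 1. A gauge-invariant field

Let $V$ be a vector space with a nondegenerate symmetric form. A *free fermion* is a $V$-valued odd field $\chi(z)$ with $(x-x')\{\chi(z),\chi(z')\}=0$, whose singularity at $z=z'$ is $\chi_i(z)\chi_j(z')\sim\delta_{ij}/(x-x')$ in an orthonormal basis. Again $[\![\cdots]\!]$ subtracts these contractions.

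Multiply the matrix elements of $\chi(z_1)\cdots\chi(z_k)$ by $\prod_{i<j}(x_i-x_j)$. On $\mathcal H$, against covectors of bounded weight, they become Laurent series in the $z_i^{-1}$. On a highest weight module they become Laurent series in the $z_i$. So we may multiply $\chi$ by an orthogonal matrix $U$ over $\mathbb C((z^{-1}))$ in the first case, and over $\mathbb C((z))$ in the second. The result is again a free fermion.

For a skew matrix $\mathcal A(z)$, define the Berezin integral
$$\operatorname{Pf}(\chi,\mathcal A)=\int d\eta\;e^{\frac12\eta^T\mathcal A\eta}\,[\![e^{\eta^T\chi}]\!].$$
Write $U'=\partial_xU$. We have
$$\frac{U(x)U(x')^T}{x-x'}=\frac1{x-x'}+U'U^{-1}+O(x-x').$$
Wick's theorem then gives $[\![e^{(U^T\eta)^T\chi}]\!]=e^{\frac12\eta^TU'U^{-1}\eta}[\![e^{\eta^T(U\chi)}]\!]$, where the second bracket refers to the field $U\chi$. Changing variables in the integral yields
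$$\operatorname{Pf}(U\chi,\;U\mathcal AU^{-1}+U'U^{-1})=\pm\operatorname{Pf}(\chi,\mathcal A).\tag{7}$$
So, up to sign, $\operatorname{Pf}$ is a gauge invariant of the pair $(\chi,\partial_x-\mathcal A)$.

It is multiplicative for orthogonal direct sums. For a plane with dual isotropic components $\chi_\pm$ and $\mathcal A=\operatorname{diag}(\lambda,-\lambda)$, it is a nonzero constant times $[\![\chi_+\chi_-]\!]-\lambda$.

### Step 2. Fermionization

The operator $\tilde\Gamma=\vartheta_0-\frac12\partial_{\vartheta_0}$ anticommutes with every $\Gamma_k$ and has square $-\frac12$. Define the neutral fermion of [DJKM] by
$$\phi(z)=\sum_m\phi_mz^{-m}=-\mathrm i\,\tilde\Gamma\,\exp\Big(\sqrt2\sum_{k\text{ odd}}\frac{t_kz^k}k\Big)\exp\Big(-\sqrt2\sum_{k\text{ odd}}z^{-k}\partial_{t_k}\Big).$$
Then $\{\phi_m,\phi_l\}=(-1)^m\delta_{m+l,0}$ and
$$\phi(z)\phi(-z')=\frac{z+z'}{2(z-z')}+\sqrt2\sum_{k\text{ odd}}(t_kz^k+kz^{-k}\partial_{t_k})+O(z-z').\tag{8}$$

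Let $V=\mathbb C^N$ have coordinates $v_a$ ($a\in\mathbb Z/r$) and $v_*$, with the form $\sum_av_av'_{a+n}+v_*v'_*$. The components
$$\Psi_a=(rx)^{-1/2}\phi(\zeta^az),\qquad\Psi_*=\psi$$
define a free fermion $\Psi$.

The function $\frac{z+z'}{2rz^nz'^n(z-z')}-\frac1{x-x'}$ is antisymmetric and regular at $z=z'$, so it vanishes there. Hence (8) gives $[\![\Psi_i\Psi_{i+n}]\!]=j_i-\bar j_i$.

Let $\Omega$ be the skew map that multiplies $v_a$ by $\zeta^a$ and $v_*$ by $0$. By Step 1, $G$ is a nonzero constant times $\operatorname{Pf}(\Psi,\mathcal A)$, where
$$x(\partial_x-\mathcal A)=\mathcal D:=x\partial_x+c\,(z\Omega)^s,\qquad c=\sqrt2\,\tau/r .$$

Let $e_*$ be the last coordinate vector, and put $e_m=r^{-1/2}(\zeta^{-am})_a$ for $m\in\mathbb Z/r$. Then $\Omega e_m=e_{m-1}$ and $(e_m,e_l)=(-1)^m\delta_{m+l,0}$. Also
$$x^{1/2}\Psi=\sum_{m\in\mathbb Z}\phi_mz^{-m}e_m+\sum_{k\equiv\varepsilon n\ (r)}\Gamma_kz^{-k}e_* .\tag{9}$$

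### Step 3. The vector $Z$

Put $f_\pm=\frac12(e_0\pm\mathrm ie_*)$. Define a skew map $Q$ by
$$Qe_m=(m-n)e_m\quad(1\le m\le r-1),\qquad Qf_\pm=\pm(1-\varepsilon)n\,f_\pm .$$
By (9), $z^Q\Psi$ is a standard system of free fermions in the coordinate $x$. All its components have integer exponents, except that for $\varepsilon=1$ the $e_0$-component has half-integer exponents.

The vector $1$ is a vacuum for this system: the integer components applied to it are $O(1)$, and the half-integer one is $O(x^{-1/2})$. For $\varepsilon=0$ this uses that the $f_-$-component $\phi_0+\mathrm i\Gamma_0$ of the constant term of (9) kills $1$.

Let $\varpi e_m=\zeta^{-m}e_m$ and $\varpi e_*=(-1)^\varepsilon e_*$. This is the monodromy of (9) under $z\mapsto\zeta z$. Let $\mathfrak g=\mathfrak{so}(V)$ if $\varepsilon=0$ and $\mathfrak g=\mathfrak{so}(e_*^\perp)$ if $\varepsilon=1$. Let $\mathfrak g_k$ be the $\zeta^k$-eigenspace of $\operatorname{Ad}\varpi$. Then $\Omega\in\mathfrak g_1$ and $Q\in\mathfrak g_0$.

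*Claim.* There is $U=\exp\sum_{k>0}Y_kz^{-k}$, with $Y_k\in\mathfrak g_{-k}$, such that $U\mathcal DU^{-1}=\mathcal D+Q/r$.

This is the Drinfeld–Sokolov argument [DS]. The map $\Omega^s$ has distinct eigenvalues. Its centralizer $\mathfrak t$ in $\mathfrak g$ is therefore spanned by $\Omega,\Omega^3,\dots,\Omega^{r-1}$. Hence
$$\mathfrak g_{-k}=[\Omega^s,\mathfrak g_{-k-s}]\oplus(\mathfrak t\cap\mathfrak g_{-k}),\qquad\mathfrak t\cap\mathfrak g_0=0 .$$
Start from $\mathcal D+Q/r$, and suppose the leading term of its difference from $\mathcal D$ is $([\Omega^s,Y]+Y')z^{-k}$, with $Y'\in\mathfrak t$. Conjugate by $\exp(c^{-1}Yz^{-k-s})$. If $k>0$, conjugate also by $\exp(-\frac rkY'z^{-k})$. This removes the term and changes only lower powers of $z$. The process converges, which proves the claim.

Multiplication of $\Psi$ by $Y_kz^{-k}$ is a linear map on the modes in (9). It is skew for the anticommutator and lowers mode indices by $k$. It is therefore the commutator with a quadratic expression $\hat Y_k$ in the modes, which raises the weight by $k$. Put
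$$\hat U=\exp\sum_k\hat Y_k,\qquad Z=\hat U\cdot1 .$$
Then $Z$ is even and has weight-zero part $1$. It involves only $\vartheta_0$, the $t_k$ with $k$ odd, and the $\vartheta_k$ with $k\equiv\varepsilon n\pmod r$. So (L1) holds.

The field $\chi=z^QU\Psi=\hat U(z^Q\Psi)\hat U^{-1}$ is a standard system with vacuum $Z$. By (7), $G$ is a constant multiple of the $\operatorname{Pf}$ of $\chi$ and the connection
$$x\partial_x+c\Lambda^s,\qquad\Lambda=z^Q(z\Omega)z^{-Q}.$$
Explicitly, $\Lambda e_m=e_{m-1}$ for $2\le m\le r-1$, and:

* if $\varepsilon=0$, then $\Lambda e_1=f_-+xf_+$, $\ \Lambda f_+=\frac12e_{r-1}$ and $\Lambda f_-=\frac x2e_{r-1}$;
* if $\varepsilon=1$, then $\Lambda e_1=x^{1/2}e_0$, $\ \Lambda e_0=x^{1/2}e_{r-1}$ and $\Lambda e_*=0$.

### Step 4. Factorization at $x=0$

Let $M\subset\mathcal H$ be the highest weight module generated from $Z$ by the modes of $\chi$. Choose an orthonormal basis of $V$, containing $e_0$ if $\varepsilon=1$. Distinct components of $\chi$ anticommute. So $G$ is a sum of products of distinct components, with coefficients in $\mathbb C[x^{\pm1/2}]$, and its modes act on $M$ by finite sums. We may therefore compute in $M$ and use gauge transformations over $\mathbb C[[x^{1/2}]]$.

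The matrix $\nu=c\Lambda(0)^s$ is nilpotent, so $k/2+\operatorname{ad}\nu$ is invertible for $k>0$. Solving order by order, we find an orthogonal gauge transformation $1+O(x^{1/2})$ that turns the connection into $x\partial_x+\nu$. Like $\Lambda$, it has half-integer powers only when $\varepsilon=1$, and only in the entries linking $e_0$ with $e_0^\perp$. The transformed field, still called $\chi$, is thus a standard system of the same kind with vacuum $Z$.

The map $\Lambda(0)$ is a single Jordan block of size $sd$. It acts on $V$ if $\varepsilon=0$, and on $\operatorname{span}(e_1,\dots,e_{r-1})$ if $\varepsilon=1$. On that space $\nu$ has $s$ Jordan blocks of odd size $d$. Nilpotent orbits of the full orthogonal group are determined by Jordan type [CM, §5.1]. So there is a $\nu$-stable orthogonal decomposition
$$V=V_0\oplus V_1\oplus\dots\oplus V_s,\qquad\dim V_i=d\quad(i\ge1).$$
Here $V_0=0$ if $\varepsilon=0$. If $\varepsilon=1$, then $V_0=\operatorname{span}(e_0,e_*)$ and $\nu V_0=0$.

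Up to nonzero constants, $G=\prod_iG^{(i)}$ and $E=\prod_iE^{(i)}$, where
$$G^{(i)}=\operatorname{Pf}(\chi|_{V_i},-\nu/x),\qquad E^{(i)}=(x-x')^{\dim V_i}G^{(i)}(x)G^{(i)}(x').$$
We can compute in the tensor product of the Fock modules of the $V_i$, whose vacuum maps to $Z$.

### Step 5. Pole bounds

The field $x^{\dim V_i/2}G^{(i)}$ is a polynomial in $x^{1/2}\chi$ with constant coefficients. So its coefficient of $x^a$ raises the conformal level by $a$. Consequently, the part of $E^{(i)}|0\rangle$ of total degree $\ell$ in $(x,x')$ has level $\ell$, and vanishes for $\ell<0$.

Let $i\ge1$. Since $G^{(i)}$ is odd, $G^{(i)}|0\rangle$ has level at least $\frac12$. Hence $G^{(i)}(x)|0\rangle=O(x^{-\delta})$. By Wick's theorem $E^{(i)}$ is symmetric, so $(xx')^\delta E^{(i)}|0\rangle$ is a power series in $x$ and $x'$.

For $\ell\ge1$, the degree $\ell$ part of $E^{(i)}|0\rangle$ is thus $(xx')^{-\delta}$ times a homogeneous polynomial of degree $\ell+2\delta$. At $(x_+,x_-)$ it becomes
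$$x^\ell(1-w^2)^{(\ell-1)\delta}\cdot(\text{polynomial in }w\text{ of degree}\le\ell+2\delta).$$
Its degree in $w$ is at most $\ell d$.

The degree $0$ part is the vacuum expectation of $E^{(i)}$. It is polynomial in $\nu$, and by (7) it is invariant under orthogonal conjugation of $\nu$. Since $0$ lies in the closure of every nilpotent orbit, it equals its value at $\nu=0$, which is a constant.

Now let $\varepsilon=1$ and $i=0$. Then $G^{(0)}|0\rangle=O(x^{-1/2})$, so $(xx')^{1/2}E^{(0)}|0\rangle$ is a power series. The coefficient of $x^\ell$ in $(1-w^2)^{1/2}E^{(0)}(x_+,x_-)|0\rangle$ is a polynomial in $w$ of degree at most $2\delta\ell+\ell+1=\ell d+1$.

Multiplying the factors proves (6). It also gives $GZ=O(x^{-s\delta-\varepsilon/2})$. Since $s\delta+\varepsilon/2=(N-s-\varepsilon)/2$, this proves (L2).

By (6), $x^\ell$ occurs in $W_kZ$ only if
$$\ell\ge\frac{2k-\varepsilon}d=\frac{(2k-\varepsilon)s}{r+1-2\varepsilon}>\frac{(2k-1)s}r .$$
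For $\varepsilon=0$ the last inequality uses $2k\le r$. This proves (L3) and Proposition 2. ∎

## 5. Proof of A(2) and A(4)

**Restoring $\hbar$.** For the monomial curve, define
$$\text{charge}=\text{weight}-s\cdot\text{degree}.$$
Each $H_A$ is homogeneous, with the charge of $\hbar\partial_A$. Write
$$\sum_Ak_At_AH_A=\hbar\,\mathsf w+\mathsf p,\qquad\mathsf w=\sum_Ak_At_A\partial_A .$$
The terms of $\mathsf p$ have degree $D\ge3$ and raise the weight by $s(D-2)>0$.

It follows that $(\hbar\mathsf w+\mathsf p)e^{F/\hbar}=0$ can be solved degree by degree, by a free energy $F$ of charge $-2s$. At $\hbar=1$ this series converges in $\mathcal H$. The equation $(\mathsf w+\mathsf p)Z=0$ has only one solution in $\mathcal H$ with weight-zero part $1$. So $e^F|_{\hbar=1}$ is the vector of Proposition 2.

A series of fixed charge is determined by its value at $\hbar=1$. Hence $e^{-F/\hbar}H_Ae^{F/\hbar}=0$ for all $A$.

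**General $\omega_{0,1}$.** The $\tau_k$ with $k$ even do not affect the loop equations. The others are introduced by the shifts $t_k\mapsto t_k+\tau_k$ for odd $k>s$.

Suppose a monomial of degree $D$ in the shifted $F$ arises from shifting $p$ variables. Its source has weight $s(D+p-2)\ge p(s+1)$, so $p\le s(D-2)$. Thus the shift is finite in each degree and creates no terms of degree at most $2$. The same count applies to any series of fixed charge, so the shifted $F$ solves the shifted equations. Here and below we discard terms independent of $t$.

**General polarization.** For $\rho=0$, take the product of the solutions on the separate discs. Conjugation by $\exp(\frac\hbar2\sum\rho_{AB}\partial_B\partial_A)$ sends $t_A$ to $t_A+\hbar\sum_B\rho_{AB}\partial_B$. It therefore sends the field $\Phi$ with zero polarization to the field with polarization $\rho$.

This operator sends $e^{F/\hbar}$ to $e^{F'/\hbar}$, where $F'$ is the usual sum over connected stable graphs. That sum is finite in each degree, so $F'$ is a solution.

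**Zero modes.** For each disc $\alpha$, put $\tilde\Gamma_\alpha=\Gamma_{\alpha,0}-\hbar\partial_{\vartheta_{\alpha,0}}$. It supercommutes with $\Phi$.

Let $C=\kappa\hbar^g\tilde\Gamma_{\alpha_1}\cdots\tilde\Gamma_{\alpha_p}$, where $\kappa\in\mathbb C$, the $\alpha_i$ are distinct, $p>0$ is even and $2g+p\ge3$. Then $e^{C/\hbar}$ preserves solutions. It acts on free energies by the flow $\dot F=e^{-F/\hbar}Ce^{F/\hbar}$, which is solvable degree by degree. The flow changes $F$ by $\kappa\hbar^g\vartheta_{\alpha_1,0}\cdots\vartheta_{\alpha_p,0}$ plus terms of higher degree. So any restriction to the zero modes can be reached. This completes A(2).

**The Airy property.** We deduce involutivity from existence; compare [BCJ]. We work in the degree-completed Weyl superalgebra. In each degree, a given monomial in the derivatives occurs in only finitely many $H_C$, because its coefficient in $\Phi+R$ is a Laurent series. So sums $\sum_Cf^CH_C$ are well defined.

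Since $H_C=\hbar\partial_C+(\deg\ge2)$, division degree by degree gives
$$\hbar^{-1}[H_A,H_B]=\sum_Cf^C_{AB}H_C+S,$$
where $S$ contains only derivatives with respect to zero modes.

The operator $S$ kills every $\tilde\Gamma_{\alpha_1}\cdots\tilde\Gamma_{\alpha_p}Z$, for $p$ of either parity, because all the $H_C$ do. This vector equals $(\vartheta_{\alpha_1,0}\cdots\vartheta_{\alpha_p,0}+\text{higher degree})Z$. So the lowest-degree part of $S$ kills every monomial in the zero modes. It differentiates only those variables, so it is zero. Hence $S=0$, which proves A(4). ∎

## 6. Proof of A(1)

Let $Z$ be a solution, and fix a disc with arbitrary $\delta\in\mathbb C$. In this section $d$ means $2\delta+1$.

Let $b_\ell$ be the even integer nearest to $\ell r/s$. There are no ties, since $\ell r/s$ is never an odd integer. Thus
$$b_0=0,\qquad b_\ell+b_{s-\ell}=r,\qquad b_2\le2b_1+2 .\tag{10}$$
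Write $\hat E=\sum_\ell x^\ell\hat E_\ell(w)$. Then (L3) says
$$\hat EZ\equiv\hbar^{n+1}Z+\sum_{\ell\ge1}\ \sum_{2\le2k\le\min(b_\ell,r)}x^\ell w^{2k}v_{k,\ell}\pmod{w^{r+2}},\tag{11}$$
where $v_{k,\ell}=\hbar^{n+1-k}[x^\ell]W_kZ$.

**For fixed $\ell$, the $v_{k,\ell}$ in (11) are linearly independent.** Put $q=r\ell-s(2k-1)$, a positive odd integer. By Lemma 1, the coefficient of $t_q$ in $Z^{-1}W_kZ$ at $\hbar=0$ is a nonzero constant times
$$\sum_i\bar y_i\;\sigma_{k-1}(\bar y_l^2:l\ne i)\,(\zeta^iz)^q .$$
To leading order the $\bar y_l^2$ are all the $n$-th roots of one number. So, to leading order, $\sigma_{k-1}(\bar y_l^2:l\ne i)=(-\bar y_i^2)^{k-1}$. Each summand therefore begins with the same nonzero multiple of $x^\ell$. Hence $v_{k,\ell}/Z$ has $\hbar$-adic order exactly $n+1-k$, which proves independence.

**Anticommutators.** Write $G=\sum_{a\in\mathbb Z}G_ax^{-a-1-\varepsilon/2}$. Then (L2) says $G_aZ=0$ for $a\ge m_0:=(N-s-2\varepsilon)/2$.

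The anticommutator of two modes is a residue at $x=x'$. Using the coordinate $x/x'=(1+w)/(1-w)$, we get
$$\{G_a,G_b\}=2^{-r}[w^r]\,(1+w)^a(1-w)^b(1-w^2)^{-\ell\delta}\hat E_\ell(w),\qquad\ell=r-1-\varepsilon-a-b.\tag{12}$$

If $m_0<0$, take $a=-1$ and $b=r-\varepsilon$. Then (11) and (12) give $0=2^{-\varepsilon}\hbar^{n+1}Z$, which is absurd. So $s\le r+1-2\varepsilon$. The cases $s=1$ and $s=r+1$ now satisfy the conclusion. Assume from here on that $3\le s\le r-1$, so that $b_1\ge2$.

**Upper bound.** Let $1\le\ell\le s+\varepsilon-2$. As $a,b\ge m_0$ vary in (12), the products $(1+w)^a(1-w)^b$ span $(1-w^2)^{m_0}$ times all polynomials of degree at most $s+\varepsilon-2-\ell$.

By independence of the $v_{k,\ell}$, we get $[w^i](1-w^2)^{m_0-\ell\delta}=0$ for all even $i$ with
$$r-b_\ell-(s+\varepsilon-2-\ell)\le i\le r-2 .$$
The case $i=r-2$ forces $m_0-\ell\delta\in\{0,\dots,n-2\}$. The top exponent $2(m_0-\ell\delta)$ must then lie below the displayed range. This gives $\delta\in\mathbb Z$ and
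$$b_\ell\le\ell d+\varepsilon\qquad(1\le\ell\le s+\varepsilon-2).\tag{13}$$
Since $b_1\ge2$, it follows that $\delta\ge0$.

**Lower bound.** By (L3), $L_1Z=0$. The field $G$ is a product of distinct free fields, so it is primary of weight $N/2$. Hence $[L_1,E]=\hbar\,\mathsf vE$, where $\mathsf v=x_+^2\partial_{x_+}+x_-^2\partial_{x_-}$. In the coordinates $(x,w)$,
$$\mathsf v=x(1-w^2)^\delta\big((1+dw^2)\,x\partial_x+(1-w^2)\,w\partial_w\big).$$
So $\hbar^{-1}[L_1,\cdot\,]$ acts on $\hat E$ by
$$x^\ell w^j\longmapsto x^{\ell+1}w^j(1-w^2)^\delta\big(\ell+j+(\ell d+\varepsilon-j)w^2\big).\tag{14}$$

Let $1-\varepsilon\le\ell\le s-2$. Then $b_{\ell+1}+2\le r$, so the coefficient of $x^{\ell+1}w^{b_{\ell+1}+2}$ in $\hat E$ kills $Z$. So does its commutator with $L_1$. By independence, this monomial does not occur in the image (14) of $x^\ell w^{b_\ell}$.

Put $p=(b_{\ell+1}-b_\ell)/2+1\ge1$. The condition reads
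$$(\ell+b_\ell)\binom\delta p=(\ell d+\varepsilon-b_\ell)\binom\delta{p-1}.$$
So one of the following holds:

* (a) $p\ge\delta+2$, that is, $b_{\ell+1}\ge b_\ell+d+1$;
* (b) $p\le\delta+1$ and $(\ell+b_\ell)(\delta+1)=\big(2\ell(\delta+1)+\varepsilon\big)p$.

We show by induction that
$$b_\ell\ge\ell d+\varepsilon-1\qquad(1\le\ell\le s-1).\tag{15}$$
In case (a) the inductive step is immediate.

Suppose $\varepsilon=1$. The induction starts at $b_0=0$. In case (b), $\delta+1$ divides $p$. So $p=\delta+1$ and $b_\ell=\ell d+1$, which gives $b_{\ell+1}=(\ell+1)d$.

Suppose $\varepsilon=0$. Case (b) says $b_\ell=\ell(2p-1)$, so $\ell$ is even. Thus (a) holds for $\ell=1$, and (10) gives the starting bound $b_1\ge d-1$. In case (b), the inductive hypothesis and parity give $b_\ell\ge\ell d$. Then $2p-1\ge d$, so $b_{\ell+1}\ge(\ell+1)d-1$. This proves (15).

**Conclusion.** By (10) and (15), $r=b_1+b_{s-1}\ge sd+2\varepsilon-2$.

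If $\varepsilon=1$, then (13) gives $r=b_1+b_{s-1}\le sd+2$. If $\varepsilon=0$, then (13) and parity give $b_1\le d-1$. So $b_2\le2d$, and $r=b_2+b_{s-2}\le sd$.

Since $r$ is even and $sd$ is odd, in both cases $r=sd+2\varepsilon-1$. This proves A(1). ∎

## 7. Proof of Theorem B

We start with the monomial curve at $\hbar=1$.

If $\varepsilon=1$, the $Y_k$ lie in $\mathfrak{so}(e_*^\perp)$, so the $\hat Y_k$ are quadratic in $\phi$ alone. Since $\tilde\Gamma^2$ is a scalar, $Z$ does not involve $\vartheta$. The shift and polarization of §5 preserve this. This proves B(2).

Let $\varepsilon=0$. On the graded tensor square of $\mathcal H$, with variables $(t,\vartheta)$ and $(t',\vartheta')$, consider
$$\mathsf S=\sum_m(-1)^m\phi_m\otimes\phi_{-m}+\sum_{k\in r\mathbb Z}\Gamma_k\otimes\Gamma_{-k}.$$
It commutes with $\hat U\otimes\hat U$, because $U$ acts orthogonally on the modes. Also $\mathsf S(1\otimes1)=-\vartheta_0\vartheta_0'+\vartheta_0\vartheta_0'=0$. Hence $\mathsf S(Z\otimes Z)=0$.

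Now set $t'=t$. The first sum in $\mathsf S$ is the constant term of $\phi(z)\otimes\phi(-z)$. At $t'=t$ the exponentials containing positive powers of $z$ cancel, so this constant term is $-\tilde\Gamma\otimes\tilde\Gamma$. Moreover
$$\Gamma_0\otimes\Gamma_0-\tilde\Gamma\otimes\tilde\Gamma=\vartheta_0\otimes\partial_{\vartheta_0}+\partial_{\vartheta_0}\otimes\vartheta_0 .$$
We obtain
$$\sum_{k\ge0}\Big(\vartheta_k\,(\partial_{\vartheta_k}F)(t,\vartheta')-\vartheta'_k\,(\partial_{\vartheta_k}F)(t,\vartheta)\Big)=0 .$$
The first term is linear in $\vartheta$. So every $\partial_{\vartheta_k}F$ is linear in $\vartheta$, and $F$ is at most quadratic.

Shifts of the $t_k$ preserve this property. In the graph sum for the polarization, the hypothesis on $\rho$ leaves only fermionic edges. A connected graph with $v$ vertices has at most $2v$ fermionic half-edges and at least $v-1$ edges. So it has at most two fermionic legs.

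It remains to show that the monomial solution depends on $\vartheta$. Suppose it does not. Then $EZ|_{\vartheta=0}$ contains the factor
$$(x-x')\,\psi(x)\psi(x')\cdot1\big|_{\vartheta=0}=\frac{x+x'}{2\sqrt{xx'}} .$$
So its degree $0$ part, a Laurent polynomial in $(x/x')^{1/2}$, vanishes at $x=-x'$. But by (6) that part equals $Z$, a contradiction. ∎

## 8. Proof of Theorem C

We first show that (4) has only one solution. Put $\Pi=\hat\jmath\,j_0\cdots j_{n-1}$, and suppose $\Pi Z'=O(1)$. The symmetric series $(x-x')^{r+2}\Pi(x)\Pi(x')Z'$ is then a power series in $x$ and $x'$. At the points $x(1\pm w)$, its coefficient of $w^{2k}$ is $O(x^{2k})$. For $k\le n$ we have $2k>(2k-1)s/r$.

As in Lemma 1, these conditions give constraints $\hbar\partial_{t_k}+(\deg\ge2)$ for all odd $k$. The polar part of $\Pi$ gives constraints $\hbar\partial_{\hat t_a}+(\deg\ge2)$ for all $a$. All of them have fixed charge. By the first argument of §5, $F^D$ has charge $-2s$. At $\hbar=1$, $e^{F^D}$ is the only solution of (4) with constant term $1$.

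Set $\hbar=1$. Take one more free fermion $\psi'$, with integer exponents and vacuum $|0\rangle$. The field $\mathrm i\psi\psi'$ has the commutation relations of $\hat\jmath$. The even part of the joint Fock space of $\psi$ and $\psi'$ has character
$$\prod_{k\ge1}(1+q^{k/2})=\prod_a(1-q^a)^{-1}.$$
It is therefore the irreducible module $\mathbb C[\hat t_a]$, with $\hat\jmath=\mathrm i\psi\psi'$. Setting $\hat t=0$ corresponds to setting $\vartheta=0$ and pairing with $\langle0|$.

Since $s=N$, (L2) says $GZ=O(1)$. So $\Pi(Z\otimes|0\rangle)=\mathrm i\,GZ\otimes\psi'|0\rangle$ is $O(1)$. By uniqueness, $Z\otimes|0\rangle=e^{F^D}$.

It follows that $F|_{\vartheta=0}=F^D|_{\hat t=0}$. Since $\langle0|\psi'|0\rangle=0$, the first $\hat t$-derivatives of $F^D$ vanish at $\hat t=0$. Finally, $\hat\jmath(x)\hat\jmath(x')=\psi(x)\psi(x')\psi'(x)\psi'(x')$. Apply this to $Z\otimes|0\rangle$, set $\hat t=0$, and subtract the vacuum contributions. This gives
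$$\sum_{i,j\ge0}\frac{\partial_{\theta_i}\partial_{\theta_j}F}{x^{i+1/2}\,x'^{\,j+1/2}}=(x-x')\sum_{a,b}\frac{ab\,\partial_{\hat t_a}\partial_{\hat t_b}F^D|_{\hat t=0}}{x^{a+1}\,x'^{\,b+1}} .$$
By Theorem B, $F=F|_{\vartheta=0}+\frac12\sum_{i,j}\theta_j\theta_i\,\partial_{\theta_i}\partial_{\theta_j}F$. This proves the formula at $\hbar=1$. Both sides have charge $-2s$, so it holds for all $\hbar$. ∎
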